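\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3.1cm,bottom=3.1cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\wto}{\rightharpoonup}

\title[Critical fractional Kirchhoff equations]{Critical fractional Kirchhoff equations:\\
the optimal decay of the potential for ground states, and solutions without decay conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a critical fractional Kirchhoff equation in dimension $N=2,3$, $N<4\al$, whose
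potential $V$ lies below its limit at infinity. We prove that a ground state exists if
$x\cdot\nabla V\le\kappa|x|^{-\gamma}$, where $\gamma=\frac{4\al-N}{4\al-1}$ and $\kappa$ is small.
A counterexample shows that this exponent is optimal and that smallness is necessary.
In contrast, for $C^1$ nonlinearities with the natural behaviour at infinity, we find a positive
mountain pass solution with no regularity or decay rate required of $V$. This holds for almost
every value of the Kirchhoff parameter, and for every value under a generic condition which
all sums of powers satisfy.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Overview}
The subject of this paper is the problem
\begin{equation}\label{K}\tag{K}
\Big(a+b\int_{\R^N}|(-\Delta)^{\frac\al2}u|^2dx\Big)(-\Delta)^\al u+V(x)u=f(u),
\qquad u\in H^\al(\R^N),\quad u>0,
\end{equation}
where $a,b>0$ and $f$ has critical growth. We always assume
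\[
N\in\{2,3\},\qquad \tfrac N4<\al<1,\qquad\text{so that}\quad p:=2^*_\al=\tfrac{2N}{N-2\al}>4 .
\]
Operators of this kind were introduced by Fiscella and Valdinoci \cite{FV}. Put
$[u]=\|(-\Delta)^{\al/2}u\|_2$ and $F(t)=\int_0^tf$. The energy of \eqref{K} is
\[
I(u)=\frac a2[u]^2+\frac b4[u]^4+\frac12\int Vu^2-\int F(u),
\]
and a \emph{ground state} is a solution of least energy among all nontrivial critical points of $I$.

Without an Ambrosetti--Rabinowitz condition, a priori bounds are usually drawn from the
Poho\v zaev identity, following Jeanjean and Tanaka \cite{JT}. This requires a hypothesis on
$x\cdot\nabla V$. Liu, Squassina and Zhang \cite{LSZ} obtained a ground state of \eqref{K} when
\begin{equation}\tag{V$_1$}
V\in C^1(\R^N),\qquad \|(x\cdot\nabla V)^+\|_{N/2\al}<2a\al S_\al,
\end{equation}
where $S_\al$ is the best constant in $S_\al\|u\|_p^2\le[u]^2$. For the local equation in $\R^3$ with
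subcritical Berestycki--Lions nonlinearities, Chen and Tang \cite{CT} assume
$x\cdot\nabla V\le a/(2|x|^2)$. Both conditions correspond to the decay $|x|^{-2\al}$.
Also in the local case, Li and Ye \cite{LY} and Liu, Luo and Zhang \cite{LLZ} allow
$x\cdot\nabla V\le\theta V$, but they need $f$ to be a power or to satisfy $tf(t)\ge\mu F(t)$ with $\mu>2$.
Huang, Liu and Wu \cite{HLW} asked, for the local equation with a pure power, whether positive
solutions and ground states can be found without any such hypothesis. They found positive
solutions for small $b$.

We study these two questions for \eqref{K}, and they turn out to have different answers.

\subsection{Main results}
The relevant exponent is
\[
\gamma:=\frac{4\al-N}{4\al-1}.
\]
Note that $0<\gamma<1<2\al$, and that $\gamma<1/3$ if $N=3$.

\subsubsection{Assumptions on $V$}
\begin{itemize}
\item[(V$_1^\kappa$)] $V\in C^1(\R^N)$ and $x\cdot\nabla V\le W_0+\kappa|x|^{-\gamma}$, where $W_0\ge0$ satisfies
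$\int W_0\vp^2\le2a\al[\vp]^2$ for all $\vp\in H^\al(\R^N)$;
\item[(V$_2$)] $V\in L^\infty(\R^N)$ and $V\le V_\infty:=\lim_{|x|\to\infty}V(x)$, with $V_\infty>0$;
\item[(V$_3$)] $\inf\{a[u]^2+\int Vu^2: u\in H^\al(\R^N),\ \|u\|_2=1\}>0$.
\end{itemize}

\subsubsection{Assumptions on $f$}
We let $f(t)=0$ for $t\le0$, and set
\[
g(t)=f(t)-V_\infty t,\qquad G(t)=F(t)-\tfrac12V_\infty t^2 .
\]
\begin{itemize}
\item[(f$_1$)] $f$ is continuous, $f\ge0$, and $f(t)/t\to0$ as $t\to0$;
\item[(f$_2$)] $f(t)/t^{p-1}\to1$ as $t\to\infty$;
\item[(f$_3^*$)] $\int G(u)>\frac1pS_\al^{-p/2}[u]^p$ for some $u\in H^\al(\R^N)$;
\item[(f$_4$)] $f\in C^1(\R)$ and $f'(t)/t^{p-2}\to p-1$ as $t\to\infty$.
\end{itemize}

\begin{theorem}\label{T1}
Assume {\rm(f$_1$), (f$_2$), (f$_3^*$)}. There is $\kappa=\kappa(N,\al,a,b,V_\infty,f)>0$ such that \eqref{K}
has a positive ground state for every $V$ satisfying {\rm(V$_1^\kappa$), (V$_2$), (V$_3$)}.
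\end{theorem}

This contains \cite[Theorem 1.1]{LSZ}. Indeed, (V$_1$) implies (V$_1^\kappa$) with $\kappa=0$. Moreover,
\cite{LSZ} assumes that $f\in C^1$ and
\begin{equation}\tag{f$_3$}
f(t)\ge t^{p-1}+Dt^{q-1}\quad\text{for }t\ge0,\qquad D>0,\quad 2<q<p,
\end{equation}
with $D$ large or $q>\frac{4\al}{N-2\al}$, and this implies (f$_3^*$) by Lemma \ref{L:f3}.
A new example is $V=V_\infty-\e(1+|x|^2)^{-\gamma/2}$ with $\e>0$ small.

\begin{theorem}\label{T2}
Let $a,b,V_\infty,D>0$ and $q\in(2,p)$. There exist $f$ satisfying {\rm(f$_1$), (f$_2$), (f$_3$), (f$_4$)}
and $A>0$ with the following property. For each $R>0$ there is a smooth, radially nondecreasing
potential $V\ge V_\infty/2$ with limit $V_\infty$, constant on $B_R$, such that
\[
0\le x\cdot\nabla V\le A|x|^{-\gamma}
\]
and \eqref{K} has solutions $u_k$ with $I(u_k)\to-\infty$. In particular, \eqref{K} has no ground state.
\end{theorem}

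So \cite[Theorem 1.1]{LSZ} becomes false if (V$_1$) is deleted, and Theorem \ref{T1} fails for large
$\kappa$. Taking $R$ large, we see that Theorem \ref{T1} also fails for every exponent $\gamma'<\gamma$,
however small $\kappa$ is.

The existence of a solution, on the other hand, needs no hypothesis of this type. Let
\[
c=\inf_{\pi\in\Gamma}\max_{t\in[0,1]}I(\pi(t)),\qquad
\Gamma=\{\pi\in C([0,1],H^\al(\R^N)):\pi(0)=0,\ I(\pi(1))<0\},
\]
and let $\zeta$ be the smallest positive zero of $G$.

\begin{theorem}\label{T3}
Assume {\rm(V$_2$), (V$_3$)} and {\rm(f$_1$), (f$_2$), (f$_3^*$), (f$_4$)}. Then \eqref{K} has a positive
solution at the mountain pass level $c$
\begin{itemize}
\item[\rm(i)] for every $b>0$, if $g(\zeta)\ne0$;
\item[\rm(ii)] for almost every $b>0$, in any case.
\end{itemize}
\end{theorem}

For a given $f$, the condition $g(\zeta)\neq0$ holds for almost every $V_\infty$, by Sard's theorem applied
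to $2F(t)/t^2$. It holds for every $V_\infty$ if $tf(t)>2F(t)$ for $t>0$. In particular, for
$f(t)=t^{p-1}+Dt^{q-1}$ and $(q,D)$ as in \cite{LSZ}, conditions (V$_2$) and (V$_3$) alone give a positive
solution for all $b>0$.

We leave two points open. We do not know whether exceptional values of $b$ really occur in (ii).
Also, the nonlinearity in Theorem \ref{T2} has $g(\zeta)=0$, and we do not know whether (V$_2$) and
(V$_3$) suffice for a ground state when $g(\zeta)\ne0$.

\subsection{Main difficulties}
Firstly, Theorem \ref{T1} follows the scheme of \cite{JT,LSZ}, but $\int|x|^{-\gamma}u^2$ is not controlled
by any Hardy or Sobolev inequality. We bound it for solutions only, through an isoperimetric estimate for
a level set of $u$. The extremal shape is a plateau of radius $R$ surrounded by a transition layer of
width $R^{1-\gamma}$, as in models of phase transitions. Such plateaus give Theorem \ref{T2}.

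Secondly, in Theorem \ref{T3} there is no Poho\v zaev identity for \eqref{K}. We work in the component
$\W$ of $\{I<c\}$ containing $0$, a potential well in the spirit of Payne and Sattinger \cite{PS}, and prove
that it is bounded when $g(\zeta)\ne0$. Otherwise $\W$ contains large, almost stable, almost critical points.
The Kirchhoff coefficient then diverges, and after rescaling we obtain stable entire solutions of an
autonomous equation. An averaging argument gives a contradiction, without any Liouville theorem.
Second order information has been used for a priori bounds in, e.g., \cite{BaL,BCJS}. Testing stability
with $|\partial_iv|$ is a variant of arguments in \cite{SZ,CSV}. Sliding a compactly supported
subsolution is classical; see \cite{LWWW} for its use with stable solutions.

Thirdly, without (V$_1$) the weak limit of a bounded Palais--Smale sequence might have negative energy,
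so comparing $c$ with the level at infinity does not give compactness. We show that this cannot happen
for sequences in $\overline\W$.

We write $C$ and $\nu$ for large and small positive constants, which may change from line to line.
Section 2 collects the tools. Section 3 treats a perturbed functional and proves the weighted estimate.
Section 4 deals with the limit problem, and Section 5 with Palais--Smale sequences.
The theorems are proved in Section 6.

\section{Variational setting}
We assume (V$_2$), (V$_3$), (f$_1$), (f$_2$) from now on. Let $H=H^\al(\R^N)$, with norm
$\|u\|^2=[u]^2+\|u\|_2^2$. We have $[u]^2=\langle u,u\rangle$, where
\[
\langle u,v\rangle=\iint(u(x)-u(y))(v(x)-v(y))J(x-y)\,dx\,dy,\qquad J(x)=C_{N,\al}|x|^{-N-2\al}.
\]
We write $u^\pm=\max\{\pm u,0\}$ and $h=V_\infty-V\ge0$, so that
\[
I(u)=\frac a2[u]^2+\frac b4[u]^4-\int G(u)-\frac12\int hu^2 .
\]
The last term is weakly continuous, since $h$ is bounded and vanishes at infinity. By Lions' lemma
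(see \cite{Se}), if a bounded sequence in $H$ does not tend to $0$ in $L^3$, then suitable translates of a
subsequence have a nonzero weak limit.

\begin{lemma}[Splitting]\label{L:split}
Let $j(t)$ be $pF(t)$ or $tf(t)$, and let $r_n\wto0$ in $H$. Then
$\int j(u+r_n)=\int j(u)+\int j(r_n)+o(1)$ for each $u\in H$. If also $r_n\to0$ in $L^3$, then
$\int j(r_n)=\|r_n^+\|_p^p+o(1)$.
\end{lemma}
\begin{proof}
For each $\e>0$ there is $j_\e\in C_c^\infty(0,\infty)$ with $|j(t)-(t^+)^p-j_\e(t)|\le\e(t^2+|t|^p)$.
The Brezis--Lieb lemma \cite{BrL} applies to $(t^+)^p$ and to $j_\e$, and $|j_\e(t)|\le C_\e|t|^3$.
\end{proof}

\emph{Cut-off functions.} Fix a smooth radially nonincreasing $\chi$ with $\chi=1$ on $B_1$ and support in
$B_2$. For $R\ge1$ set
\[
\chi_R=\chi(\cdot/R),\qquad \omega_R(x)=(1+|x|/R)^{-N-2\al},\qquad\eta_R=\omega_R^{1/2},
\]
and let $\D\eta(x)=\int(\eta(x)-\eta(y))^2J(x-y)\,dy$. If $k\in L^1$ and $|k(x)|\le C|x|^{-N-2\al}$, then
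\begin{equation}\label{weights}
|k|*\omega_R\le C\omega_R,\qquad \D\eta_R+\D\chi_R\le CR^{-2\al}\omega_R,
\end{equation}
with $C$ independent of $R$. The first bound is trivial for $|x|\le2R$; otherwise split the integral at
$|y|=|x|/2$. For the second, scale to $R=1$, use the local Lipschitz bound where $|x-y|\le1$, and use
the first bound where $|x-y|>1$. The identity
\[
(z_1\eta_1-z_2\eta_2)^2=(z_1-z_2)(z_1\eta_1^2-z_2\eta_2^2)+z_1z_2(\eta_1-\eta_2)^2
\]
for real numbers gives, for functions $z$ and $\eta$,
\begin{equation}\label{IMS}
[z\eta]^2\le\langle z,z\eta^2\rangle+\int z^2\,\D\eta .
\end{equation}

\emph{Truncations.} Fix $\beta$ with $1<\beta<(p-1)/3$. For $k\ge1$ let $\Phi_k$ be the convex $C^1$ function
which equals $(t^+)^\beta$ for $t\le k$ and is affine for $t\ge k$. Then $\Phi_k$ and $\Phi_k\Phi_k'$ are
Lipschitz, and
\begin{equation}\label{kato}
0\le t\Phi_k'(t)\le\beta\Phi_k(t),\qquad
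\langle\Phi_k(u),\Phi_k(u)\eta^2\rangle\le\langle u,\Phi_k'(u)\Phi_k(u)\eta^2\rangle
\end{equation}
for $u\in H$ and bounded Lipschitz $\eta$. By convexity, the last inequality holds pointwise for the integrands.

\emph{Kernels.} For $\mu>0$ let $K_\mu$ be the kernel of $((-\Delta)^\al+\mu)^{-1}$. The fractional heat kernel
$P_t$ is positive and satisfies $|\nabla^iP_t(x)|\le Ct(t^{1/2\al}+|x|)^{-N-2\al-i}$ for $i=0,1$; see \cite{BJ}.
Integrating against $e^{-\mu t}dt$ gives
\begin{equation}\label{kernel}
K_\mu>0,\qquad|\nabla^iK_\mu(x)|\le C\min\{|x|^{2\al-N-i},|x|^{-N-2\al}\},\quad i=0,1 .
\end{equation}
In particular $\nabla K_\mu\in L^1$, because $2\al>1$.

\begin{lemma}[Bootstrap]\label{L:boot}
Suppose that $0\le v\le AK_\mu*(v+v^{p-1})$ and $\sup_y\|v\|_{L^r(B_1(y))}\le A$ for some $r>p$.
Then $\|v\|_\infty\le C(A,r,\mu)$.
\end{lemma}
\begin{proof}
By \eqref{kernel} and Young's inequality, a uniformly local bound in $L^r$ gives one in $L^{s}$,
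$s\le\infty$, whenever $\frac1s>\frac{p-1}r-\frac{2\al}N=\frac1r-(p-2)(\frac1p-\frac1r)$.
We reach $s=\infty$ in finitely many steps.
\end{proof}

Under (f$_4$), for each $\e>0$ the function $f'(t)-(p-1)(t^+)^{p-2}$ differs from an element of
$C_c^\infty(\R)$ by at most $\e(1+|t|^{p-2})$. By H\"older's inequality, $I$ is then of class $C^2$, and $I''$ is
bounded and uniformly continuous on bounded sets.

\begin{lemma}[Borwein--Preiss principle \cite{BP}, see {\cite[Ch.~1, Theorem 4.2]{CLSW}}]\label{L:BP}
Let $X\subset H$ be closed, let $I$ be bounded below on $X$, and let $x\in X$ satisfy $I(x)<\inf_XI+\e$.
For every $r>0$ there are $u\in X$ and $z\in H$ such that $\|z-x\|<r$, $\|u-z\|<r$, $I(u)<\inf_XI+\e$,
and $u$ minimizes $I+\e r^{-2}\|\cdot-z\|^2$ on $X$.
\end{lemma}
If (f$_4$) holds and $u$ is an interior point of $X$, it follows that
\begin{equation}\label{BP}
\|I'(u)\|\le2\e/r,\qquad I''(u)(\vp,\vp)\ge-2\e r^{-2}\|\vp\|^2\quad\text{for all }\vp\in H .
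\end{equation}

\section{The perturbed functional}
For $\la\in[\frac12,1]$ let $I_\la=I+(1-\la)\int F$ and $G_\la(t)=\la F(t)-\frac12V_\infty t^2\le G(t)$.
By (V$_2$) and (V$_3$) we have $a[u]^2+\int Vu^2\ge\nu\|u\|^2$. Hence
\begin{equation}\label{coer}
I_\la(u)\ge\nu\|u\|^2-C[u]^p,\qquad I_\la'(u)u\ge\nu\|u\|^2-C[u]^p .
\end{equation}
In particular $c>0$, and the nontrivial critical points of the functionals $I_\la$ are bounded away from $0$.
Since $F\ge0$, Jeanjean's theorem applies in the following form.

\begin{theorem}[Monotonicity trick \cite{J}]\label{T:J}
Suppose that $\la_0\in[\frac12,1)$ and $I_{\la_0}(e)<0$. Let $c_\la>0$ be the infimum of $\max I_\la$ over paths
from $0$ to $e$. For almost every $\la\in[\la_0,1]$, $I_\la$ has a bounded Palais--Smale sequence at level $c_\la$.
\end{theorem}

Weak limits of Palais--Smale sequences solve an equation with a frozen coefficient,
\begin{equation}\label{frozen}
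M(-\Delta)^\al u+Vu=\la f(u),\qquad u\in H,\quad M\ge a .
\end{equation}

\begin{lemma}[Regularity and Poho\v zaev inequality]\label{L:reg}
A nontrivial solution $u$ of \eqref{frozen} is positive, bounded and Lipschitz, and belongs to $H^{2\al}(\R^N)$.
If $V\in C^1$, then
\begin{equation}\label{poh}
\la\int F(u)-\frac12\int Vu^2\le\frac Mp[u]^2+\frac1{2N}\int(x\cdot\nabla V)^+u^2 .
\end{equation}
If $V\equiv V_\infty$, then $\int G_\la(u)=\frac Mp[u]^2$.
\end{lemma}
\begin{proof}
Testing with $u^-$ gives $u\ge0$. For large $\mu$ we have $u=K_\mu*\varrho$ with
$u\le\varrho\le C(u+u^{p-1})$, so $u>0$. By \eqref{kato} with $\eta=1$, the function $z=\Phi_k(u)$ satisfies
$[z]^2\le C\int(1+u^{p-2})z^2$. For large $t$, the integral of $u^{p-2}z^2$ over $\{u>t\}$ is absorbed on the
left by the H\"older and Sobolev inequalities. Thus $[z]^2\le C\int u^{2\beta}<\infty$ uniformly in $k$, and
$u\in L^{\beta p}$. Lemma \ref{L:boot} gives $u\in L^\infty$. So $\varrho\in L^2\cap L^\infty$, and
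$u\in H^{2\al}\cap W^{1,\infty}$.

Let $X(x)=\chi_R(x)x$. For $u\in C_c^\infty$, integration by parts gives
\begin{gather*}
\int(X\cdot\nabla u)(-\Delta)^\al u=-\frac12\iint(u(x)-u(y))^2\,\Xi(x,y)J(x-y)\,dx\,dy,\\
\Xi(x,y)=\operatorname{div}X(x)+\operatorname{div}X(y)-(N+2\al)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\end{gather*}
This extends by density to $H^{2\al}\subset H^1$. As $R\to\infty$, $\Xi$ stays bounded and tends pointwise to
$N-2\al$. Multiplying \eqref{frozen} by $X\cdot\nabla u$, we get
\[
N\la\int F(u)-\frac N2\int Vu^2=\frac{N-2\al}2M[u]^2+\lim_{R\to\infty}\frac12\int\chi_R\,(x\cdot\nabla V)u^2 .
\]
Both remaining assertions follow.
\end{proof}

The next lemma is the source of the exponent $\gamma$.

\begin{lemma}[Weighted estimate]\label{L:weight}
There is $C_0=C_0(N,\al,a,b,V_\infty,f)$ with the following property. If {\rm(V$_1^\kappa$)} holds with
$\kappa\le1$, and $u$ solves \eqref{frozen} with $M\ge a+b[u]^2$, then
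\[
\int|x|^{-\gamma}u^2\le C_0M[u]^2 .
\]
\end{lemma}
\begin{proof}
Put $\E=M[u]^2\ge a[u]^2$. The constants below depend only on $N,\al,a,b,V_\infty,f$.

\textbf{Step 1: the potential.} Integration along rays gives
$h(x)\le\int_1^\infty W_0(tx)\frac{dt}t+\gamma^{-1}|x|^{-\gamma}$.
By scaling, $\int W_0(tx)\vp(x)^2dx\le2a\al t^{-2\al}[\vp]^2$. The function $|x|^{-\gamma}$ lies in
$L^{N/2\al}_{\rm loc}$ and vanishes at infinity. Therefore
\begin{equation}\label{hform}
\int h\vp^2\le\frac{V_\infty}4\|\vp\|_2^2+C[\vp]^2\qquad\text{for all }\vp\in H.
\end{equation}

\textbf{Step 2: small and large values of $u$.} Choose $\delta>0$ with $f(t)\le V_\infty t/4$ on $[0,2\delta]$.
Let $z=u\,\xi(u)$, where $\xi(t)=\min\{1,(2-t/\delta)^+\}$. Testing \eqref{frozen} with $u\,\xi(u)^2$ gives
$\frac34V_\infty\|z\|_2^2\le\int hz^2+C\E$. By \eqref{hform}, $\|z\|_2^2\le C\E$.
Next choose $t_*>\delta$ with $\frac12f(t)\ge(V_\infty+1)t$ for $t\ge t_*$. Testing with $(u-t_*)^+$ gives
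$\int u(u-t_*)^+\le\E$. Thus
\begin{equation}\label{ends}
\int_{\{u\le\delta\}}u^2+\int_{\{u\ge2t_*\}}u^2\le C\E .
\end{equation}

\textbf{Step 3: the set $E=\{u\ge\delta\}$.} Let $L=M^{1/2\al}$ and $m(y)=|\{x\in E:x+y\notin E\}|$.
If $x\in E$ and $x+y\notin E$, then either $\delta/2<u(x+y)<\delta$ or $u(x)-u(x+y)\ge\delta/2$.
Since $\|u(\cdot+y)-u\|_2^2\le4|y|^{2\al}[u]^2$, \eqref{ends} gives $m(y)\le C\E$ for $|y|\le L$.
The function $m$ is subadditive, so $m(y)\le C\E(1+|y|/L)$ for all $y$.

On the other hand, $\int(|E|-m(y))\,dy=|E|^2$. So the mean of $m$ over the centred ball of volume $2|E|$ is at
least $|E|/2$. Hence
\[
|E|\le C\E\big(1+|E|^{1/N}/L\big).
\]
As $b\E\le M^2=L^{4\al}$, either $|E|\le C\E$ or $|E|^{(N-1)/N}\le C\E^{(4\al-1)/4\al}$. Now
$\frac{N-1}N\cdot\frac{4\al}{4\al-1}=1-\frac\gamma N$. Therefore
\[
\int_{E\setminus B_1}|x|^{-\gamma}\le C\min\{|E|,|E|^{1-\gamma/N}\}\le C\E .
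\]
Together with \eqref{ends} and $\int_{B_1}|x|^{-\gamma}u^2\le C[u]^2$, this proves the lemma.
\end{proof}

\section{Upper estimate of $c$ and the limit problem}

\subsection{An energy estimate}
Following Berestycki and Lions \cite{BeL}, consider
\[
\Lambda=\sup_{u\in H\setminus\{0\}}[u]^{-p}\int G(u).
\]
The quotient is invariant under dilations, and $\Lambda<\infty$ because $G(t)\le C|t|^p-V_\infty t^2/4$.
Condition (f$_3^*$) says that $p\Lambda>S_\al^{-p/2}$. The next computation is that of \cite[Lemma 4.1]{LSZ}.

\begin{lemma}\label{L:f3}
Assume {\rm(f$_3$)}. If $q>\frac{4\al}{N-2\al}$, or if $D\ge D_1(N,\al,q,V_\infty)$, then {\rm(f$_3^*$)} holds.
\end{lemma}
\begin{proof}
For $u\ge0$ we have $\int G(u)\ge\frac1p\|u\|_p^p+\frac Dq\|u\|_q^q-\frac{V_\infty}2\|u\|_2^2$. So any fixed
nonzero $u\ge0$ works for large $D$. The truncated Sobolev extremals $v_\e$ satisfy \cite{SV,LSZ}
\begin{gather*}
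[v_\e]^2\le S_\al^{N/2\al}+O(\e^{N-2\al}),\qquad\|v_\e\|_p^p=S_\al^{N/2\al}+O(\e^N),\\
\|v_\e\|_2^2=O(\e^{N-2\al}),\qquad\|v_\e\|_q^q\ge\nu\e^{N-(N-2\al)q/2}.
\end{gather*}
Thus $\int G(v_\e)-\frac1pS_\al^{-p/2}[v_\e]^p\ge\nu\e^{N-(N-2\al)q/2}-C\e^{N-2\al}$. This is positive for
small $\e$ if $q>\frac{4\al}{N-2\al}$.
\end{proof}

\subsection{The limit problem}
We assume (f$_3^*$) from here on, except in Section \ref{S:counter}. As $p>4$, there is a unique $T_\infty>0$ with
$a+bT_\infty=p\Lambda T_\infty^{p/2-1}$, and
\begin{equation}\label{Tinf}
T>0\ \text{ and }\ (a+bT)T\le p\Lambda T^{p/2}\quad\Longrightarrow\quad T\ge T_\infty .
\end{equation}
Set
\[
\theta(T)=\tfrac a2T+\tfrac b4T^2-\Lambda T^{p/2},\qquad
\Psi(T)=(\tfrac12-\tfrac1p)aT+(\tfrac14-\tfrac1p)bT^2 .
\]
Then $c_\infty:=\max\theta=\theta(T_\infty)=\Psi(T_\infty)$.

\begin{lemma}\label{L:limit}
If $h=0$ a.e., then \eqref{K} has a positive ground state, with energy $c=c_\infty$. Otherwise some
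$\pi\in\Gamma$ satisfies $\max I(\pi)<c_\infty$.
\end{lemma}
\begin{proof}
Let $[u_n]=1$ and $\int G(u_n)\to\Lambda$. Then $(u_n)$ is bounded in $H$. It does not tend to $0$ in $L^3$,
since Lemma \ref{L:split} would then give $p\Lambda\le S_\al^{-p/2}$. So we may assume $u_n\wto w\ne0$.
With $s=[w]^2\in(0,1]$,
\[
\Lambda\le\int G(w)+\Lambda(1-s)^{p/2}\le\Lambda\big(s^{p/2}+(1-s)^{p/2}\big).
\]
Hence $s=1$ and $w$ attains $\Lambda$. Dilate $w$ so that $[w]^2=T_\infty$. Its Euler--Lagrange equation is
$(a+bT_\infty)(-\Delta)^\al w=g(w)$, and so $w>0$. Moreover
\[
I(w(\cdot/t))=\theta(t^{N-2\al}T_\infty)-\frac12\int h\,w(\cdot/t)^2 ,
\]
which proves the second assertion.

If $h=0$, this path gives $c\le c_\infty$. Also $I(u)\ge\theta([u]^2)$, so every path in $\Gamma$ crosses
$\{[u]^2=T_\infty\}$, and $c=c_\infty=I(w)$. By Lemma \ref{L:reg} and \eqref{Tinf}, each nontrivial solution has
$[u]^2\ge T_\infty$ and $I(u)=\Psi([u]^2)\ge c_\infty$.
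\end{proof}

\section{Behaviour of Palais--Smale sequences}

\subsection{Profile decomposition}
The following is a version of \cite[Lemma 5.4]{LSZ} which makes no use of $\nabla V$. For $T\ge[u]^2$ put
\[
\Theta_\la(u,T)=I_\la(u)+\tfrac b4(T-[u]^2)[u]^2\ge I_\la(u).
\]

\begin{lemma}[Profile decomposition]\label{L:prof}
Let $(u_n)$ be a bounded Palais--Smale sequence for $I_\la$ at level $d$. Along a subsequence,
$u_n\wto u_0$, $[u_n]^2\to T$, the function $u_0$ solves \eqref{frozen} with $M=a+bT$, and
\[
u_n=u_0+\sum_{j=1}^kw^j(\cdot-y_n^j)+r_n,\qquad k\ge0,
\]
where:
\begin{itemize}
\item[\rm(i)] each $w^j$ is a positive solution of \eqref{frozen} with $V_\infty$ in place of $V$, and
$|y^j_n|\to\infty$, $|y_n^i-y_n^j|\to\infty$ for $i\ne j$;
\item[\rm(ii)] $r_n\to0$ in $L^3$, $[r_n]^2\to\rho$, $\|r_n\|_2^2\to\sigma$ and $\la\|r_n^+\|_p^p\to M\rho+V_\infty\sigma$;
\item[\rm(iii)] if $k=0$ and $\rho=0$, then $u_n\to u_0$ in $H$; otherwise $T\ge T_\infty$ and
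$d\ge c_\infty+\Theta_\la(u_0,T)$.
\end{itemize}
\end{lemma}
\begin{proof}
The equation for $u_0$ follows by testing with $C_c^\infty$ functions. Start from $r_n=u_n-u_0$ and $y_n^0=0$.
If the current remainder does not tend to $0$ in $L^3$, then $r_n(\cdot+y_n)\wto w\ne0$ for some $y_n$.
The points $y_n$ diverge from all earlier centres, because $r_n(\cdot+y_n^j)\wto0$. Hence
$u_n(\cdot+y_n)\wto w$, and $w$ solves the limit equation. By Lemma \ref{L:reg},
\[
(a+b[w]^2)[w]^2\le M[w]^2=p\int G_\la(w)\le p\Lambda[w]^p ,
\]
so $[w]^2\ge T_\infty$. Subtracting $w(\cdot-y_n)$ lowers $\lim[r_n]^2$ by $[w]^2$. Thus the procedure stops,
and $T=[u_0]^2+\sum[w^j]^2+\rho$.

Test the equations of $u_0$ and $w^j$ with these functions, and subtract the results from $I_\la'(u_n)u_n=o(1)$.
Lemma \ref{L:split} then gives (ii). In particular
$M\rho+V_\infty\sigma\le S_\al^{-p/2}\rho^{p/2}\le p\Lambda\rho^{p/2}$. So either $\rho=\sigma=0$, or
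$\rho\ge T_\infty$ by \eqref{Tinf}. Also $\lim\int G_\la(r_n)\le M\rho/p$. Consequently
\[
d\ge\Theta_\la(u_0,T)+\Big(\frac a2+\frac b4T-\frac Mp\Big)(T-[u_0]^2)
=\Theta_\la(u_0,T)+\frac{\Psi(T)}T(T-[u_0]^2)
\]
if $T>0$. Unless $k=\rho=0$, we have $T-[u_0]^2\ge T_\infty$. Since $\Psi(T)/T$ increases, (iii) follows.
\end{proof}

\subsection{Almost stable sequences}
In the rest of this section we assume (f$_4$). We call $(u_n)$ \emph{almost stable} if $I'(u_n)\to0$ and
$I''(u_n)(\vp,\vp)\ge-o(1)\|\vp\|^2$ uniformly in $\vp\in H$.

\begin{lemma}[Compactness]\label{L:stab}
A bounded almost stable sequence has a convergent subsequence.
\end{lemma}
\begin{proof}
Apply Lemma \ref{L:prof} with $\la=1$, and suppose that $\rho>0$ or $k\ge1$. For small $|s|$ we construct
$\vp_n$ with $\|\vp_n\|\le C|s|$ and
\begin{equation}\label{psi}
I(u_n+\vp_n)-I(u_n)\to\psi(s):=\frac\ell2\big((1+s)^2-1\big)+\frac{b\varrho^2}4\big((1+s)^2-1\big)^2
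-\frac\ell p\big((1+s)^p-1\big),
\end{equation}
where $\varrho>0$ and $\ell\ge M\varrho\ge b\varrho^2$ do not depend on $s$. This is a contradiction. Indeed,
$\psi(0)=\psi'(0)=0$ and $\psi''(0)=2b\varrho^2-(p-2)\ell\le(4-p)\ell<0$, whereas Taylor's formula and the
uniform continuity of $I''$ give $\psi(s)\ge-o(s^2)$.

If $\rho>0$, take $\vp_n=sr_n$. Lemma \ref{L:split} gives \eqref{psi} with $\varrho=\rho$ and
$\ell=M\rho+V_\infty\sigma$.

If $k\ge1$, let $w=w^1$ and $w_t=w(\cdot/t)$, where $t^{N-2\al}=(1+s)^2$, so that $t^N=(1+s)^p$. Take
$\vp_n=(w_t-w)(\cdot-y_n^1)$. Lemmas \ref{L:split} and \ref{L:reg} give \eqref{psi} with $\varrho=[w]^2$ and
$\ell=M\varrho$. It remains to bound $\|w_t-w\|$. By \cite[Lemma C.2]{FLS}, an $L^2$ eigenfunction of
$(-\Delta)^\al+U$ with negative eigenvalue is $O(|x|^{-N-2\al})$ if $U$ is bounded and vanishes at infinity.
With $U=-f(w)/(Mw)$ we get $w\le C\omega_1$. Then $|\nabla w|\le C|\nabla K_{V_\infty/M}|*w\le C\omega_1$ by
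\eqref{weights}. So $x\cdot\nabla w\in L^2$, and $\|w_t-w\|_2\le C|t-1|$. Finally,
$M(-\Delta)^\al(w_t-w)=t^{-2\al}g(w_t)-g(w)$ is $O(|t-1|)$ in $L^2$. Hence $\|w_t-w\|\le C|s|$.
\end{proof}

The next estimate replaces the Poho\v zaev identity.

\begin{proposition}[A priori bound]\label{P:bound}
Assume $g(\zeta)\ne0$. An almost stable sequence with $I(u_n)\le C$ and $\|I'(u_n)\|\,\|u_n\|\le C$ is bounded.
\end{proposition}
\begin{proof}
Since $G<0$ on $(0,\zeta)$, we have $g(\zeta)>0$. Fix $0<\zeta_-<\zeta<\zeta_+$ with $g>0$ on $[\zeta_-,\zeta_+]$.
Then $G(t)\le-\nu t^2$ for $t\le\zeta_-$.

Suppose that $\|u_n\|\to\infty$. By \eqref{coer}, $[u_n]\to\infty$. Put
\[
L_n^{2\al}=a+b[u_n]^2,\qquad v_n(x)=u_n(L_nx),\qquad h_n(x)=h(L_nx).
\]
Then $[v_n]^2=L_n^{2\al-N}[u_n]^2\to\infty$, because $N<4\al$. Also $bL_n^{N-4\al}\le[v_n]^{-2}$. For large $n$
we have $\|v_n\|\le\|u_n\|$ and $\|\vp(\cdot/L_n)\|\le L_n^{N/2}\|\vp\|$. Test $I'(u_n)$ and $I''(u_n)$ with
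$\vp(\cdot/L_n)$, and divide these quantities and $I(u_n)$ by $L_n^N$. We obtain, uniformly in $\vp\in H$,
\begin{gather}
\Big|\langle v_n,\vp\rangle-\int(g(v_n)+h_nv_n)\vp\Big|\le\e_n\|\vp\|,\qquad\text{where }\e_n\|v_n\|\to0,\label{eq}\\
\int g'(v_n)\vp^2\le[\vp]^2+2\frac{\langle v_n,\vp\rangle^2}{[v_n]^2}+o(1)\|\vp\|^2\le3[\vp]^2+o(1)\|\vp\|^2,\label{st}\\
[v_n]^2-4\int G(v_n)-2\int h_nv_n^2\le o(1).\label{en}
\end{gather}
The functions $h_n$ are uniformly bounded and tend to $0$ in measure. So $\int h_n\vp^2\le o(1)\|\vp\|^2$.
Taking $\vp=v_n^-$ in \eqref{eq}, we get $\|v_n^-\|\to0$.

\smallskip\textbf{Step 1: a level set carries a fixed share of the norm.}
Fix $s\in(4/p,1)$ and let $P(t)=sg(t)(t-\zeta)^+-4G(t)$. Then $P(t)\ge\nu t^2$ for $t\le\zeta_-$ and for
large $t$. So $P(t)\ge\nu t^2-C\mathbf 1_{\{t>\zeta_-\}}$. By \eqref{eq},
\[
[v_n]^2\ge\langle v_n,(v_n-\zeta)^+\rangle\ge\int g(v_n)(v_n-\zeta)^+-o(1).
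\]
Thus \eqref{en} gives $(1-s)[v_n]^2+\int P(v_n)\le o(1)\|v_n\|^2$. For large $n$ it follows that
\begin{equation}\label{dens}
\|v_n\|^2\le C\,|\{v_n>\zeta_-\}| .
\end{equation}

\smallskip\textbf{Step 2: local limits.}
By (f$_4$) and $3\beta<p-1$, there is $\vartheta\in(0,1/3)$ such that
\[
\beta f(t)/t\le\vartheta g'(t)+C,\qquad t^{p-2}\le g'(t)+C\qquad\text{for }t>0 .
\]
Let $z=\Phi_k(v_n)$ and $\eta=\eta_1(\cdot-y)$. In this step $C$ is independent of $k$, $n$ and $y$, and $o(1)$
is uniform in $y$ for fixed $k$. Combine \eqref{weights}, \eqref{IMS} and \eqref{kato} with \eqref{eq} for
$\vp=\Phi_k'(v_n)z\eta^2$, whose norm is at most $C_k\|v_n\|$. This gives
\[
[z\eta]^2\le\vartheta\int g'(v_n)(z\eta)^2+C\|z\eta\|_2^2+o(1).
\]
Now use \eqref{st} with $\vp=z\eta$. Since $3\vartheta<1$,
\[
[z\eta]^2+\int(v_n^+)^{p-2}(z\eta)^2\le C\|z\eta\|_2^2+o(1).
\]
For $t>0$ we have $\|z\eta\|_2^2\le t^{2\beta}\|\eta\|_2^2+t^{2-p}\int(v_n^+)^{p-2}(z\eta)^2$. Taking $t$ large,
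\begin{equation}\label{local}
\limsup_{n\to\infty}\ \sup_y\|\Phi_k(v_n)\eta_1(\cdot-y)\|\le C\qquad\text{for every }k .
\end{equation}

Take $k=1$ and recall that $\|v_n^-\|\to0$. We see that $\sup_y\|v_n\|_{L^p(B_1(y))}$ is bounded. Moreover,
every sequence of translates $v_{n_i}(\cdot+y_i)$, $n_i\to\infty$, has a subsequence which converges a.e.\ and
in $L^r_{\rm loc}$, $r<p$, to some $v\ge0$. Let $\LL$ be the set of all such limits. It is invariant under
translations and, by a diagonal argument, closed in $L^1_{\rm loc}$.

Let $\vp\in C_c^\infty$. Both $K_\mu*\vp$ and $(-\Delta)^\al\vp$ are $O(\omega_1)$. Test \eqref{eq} with
translates of $K_\mu*\vp$, and \eqref{st} with translates of $\vp$. In the second case
$\langle v_n,\vp(\cdot-y)\rangle$ stays bounded, while $[v_n]\to\infty$. So each $v\in\LL$ satisfies
\begin{equation}\label{entire}
v=K_\mu*(g(v)+\mu v)\quad\text{for all }\mu>0,\qquad\int g'(v)\vp^2\le[\vp]^2 .
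\end{equation}
By \eqref{local} and Fatou's lemma, $\sup_y\|v\|_{L^{\beta p}(B_1(y))}\le C$. Lemma \ref{L:boot} shows that $\LL$
is bounded in $L^\infty$. In particular the inequality in \eqref{entire} extends to all $\vp\in H$. Furthermore
\begin{equation}\label{grad}
\nabla v=\nabla K_{V_\infty}*f(v)=K_{V_\infty}*(f'(v)\nabla v).
\end{equation}
Hence $\LL$ is bounded in $W^{2,\infty}$ and compact in $C^1_{\rm loc}$.

\smallskip\textbf{Step 3: $\LL$ contains no constant $\ge\zeta_-$.}
Such a constant would be a zero of $g$, hence larger than $\zeta_+$. Choose a continuous $\tilde g$ with
$\tilde g=g$ on $(-\infty,\zeta]$, $0<\tilde g\le g$ on $[\zeta,\zeta_+)$, and $\tilde g=0$ on $[\zeta_+,\infty)$.
Let $\tilde G(t)=\int_0^t\tilde g$, so that $\tilde G(\zeta_+)>0$.

Minimize $\mathcal J(u)=\frac12[u]^2-\int\tilde G(u)$ among the functions of $H$ vanishing outside a ball $B$.
By dilation, the minimum is negative if $B$ is large. Truncating, we obtain a minimizer $\psi\ne0$ with
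$0\le\psi\le\zeta_+$. For $0\le\vp\in H$ and $t>0$,
\[
\mathcal J(\psi)\le\mathcal J((\psi-t\vp)^+)\le\mathcal J(\psi-t\vp).
\]
Therefore $(-\Delta)^\al\psi\le\tilde g(\psi)\le g(\psi)$ weakly in $\R^N$. Take $\mu$ so large that
$g(t)+\mu t$ is strictly increasing on $[0,\zeta_++\sup_{\LL}\|v\|_\infty]$. Then
$\psi\le\bar\psi:=K_\mu*(g(\psi)+\mu\psi)$, and $\bar\psi$ is continuous and positive.

Let $v\in\LL$ satisfy $v\ge\psi$. By \eqref{entire}, $v\ge\bar\psi>0$. So $v>\psi$ outside $B$, and
\eqref{entire} now gives $v>\bar\psi$ everywhere. Hence $\{v\in\LL:v\ge\psi\}$ is relatively open in $\LL$,
and its complement is compact. Consider
\[
d(u)=\int(\psi-u^+)^+ ,
\]
which is continuous on $L^1_{\rm loc}$. It vanishes on the first set and has a positive lower bound on the
second. So some $d_0\in(0,\int\psi)$ is not a value of $d$ on $\LL$.

For each $n$, the function $y\mapsto d(v_n(\cdot+y))$ is continuous and tends to $\int\psi$ at infinity. If
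$\LL$ contained a constant larger than $\zeta_+$, this function would take values below $d_0$ for infinitely
many $n$. It would then take the value $d_0$, at points $y_n$. A limit $v\in\LL$ of $v_n(\cdot+y_n)$ has
$d(v)=d_0$, a contradiction.

\smallskip\textbf{Step 4: the level sets of the limits are sparse.}
We claim that, for all $v\in\LL$ and all large $R$,
\begin{equation}\label{sparse}
|\{v\ge\zeta_-\}\cap B_R|\le CR^{-2\al}\int v^2\omega_R ,
\end{equation}
with constants independent of $v$ and $R$.

If $v\in\LL$ and $v(0)\ge\zeta_-$, then some $\partial_iv$ changes sign. Otherwise $v$ is monotone in each
variable, and its translates along a suitable diagonal converge to the constant $\sup v\ge\zeta_-$, against
Step 3. By compactness there are $r\ge1$ and $\nu>0$ such that
\[
\sum_i\int_{B_r(x_0)}(\partial_iv)^+\int_{B_r(x_0)}(\partial_iv)^-\ge\nu
\qquad\text{whenever }v\in\LL\text{ and }v(x_0)\ge\zeta_- .
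\]
Let $R\ge r$ and $\phi_i=\chi_{2R}\,\partial_iv$. Integrating over $x_0\in B_R$, we get
\[
|\{v\ge\zeta_-\}\cap B_R|\le C\sum_i\iint\phi_i^+(x)\phi_i^-(y)J(x-y)\,dx\,dy
=\frac C8\sum_i\big([\phi_i]^2-[\,|\phi_i|\,]^2\big).
\]
By \eqref{grad}, $\partial_iv$ is a bounded Lipschitz weak solution of $(-\Delta)^\al\phi=g'(v)\phi$. Use
\eqref{IMS}, and then the inequality in \eqref{entire} with $\vp=|\phi_i|$:
\[
[\phi_i]^2\le\int g'(v)\phi_i^2+\int(\partial_iv)^2\D\chi_{2R}
\le[\,|\phi_i|\,]^2+CR^{-2\al}\int|\nabla v|^2\omega_R .
\]
Finally, \eqref{grad} gives $|\nabla v|^2\le C|\nabla K_{V_\infty}|*v^2$. So
$\int|\nabla v|^2\omega_R\le C\int v^2\omega_R$ by \eqref{weights}, and \eqref{sparse} follows.

\smallskip\textbf{Step 5: averaging.}
For $u\in H$ and bounded Lipschitz $\eta$ we have $[u\eta]^2\le2\int\eta^2\,\D u+2\int u^2\,\D\eta$. By Fubini's
theorem, \eqref{weights} and \eqref{dens},
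\[
\int\|v_n\eta_R(\cdot-y)\|^2dy\le CR^N\|v_n\|^2\le C_1\int|\{v_n>\zeta_-\}\cap B_R(y)|\,dy,
\]
with $C_1$ independent of $n$ and $R$. Fix $R$. There are points $y_n$ with
\[
0<\|v_n\eta_R(\cdot-y_n)\|^2\le C_1m_n,\qquad m_n:=|\{v_n>\zeta_-\}\cap B_R(y_n)| .
\]
The Sobolev inequality gives $m_n^{2/p}\le Cm_n$, so $m_n\ge\nu$. Pass to a subsequence along which
$v_n(\cdot+y_n)\to v\in\LL$ a.e. Then $m:=|\{v\ge\zeta_-\}\cap B_R|\ge\limsup m_n>0$, and
$\int v^2\omega_R\le C_1m$ by Fatou's lemma. Now \eqref{sparse} gives $m\le CC_1R^{-2\al}m$, which is false
for large $R$.
\end{proof}

\section{Proof of the main results}
In Theorems \ref{T1} and \ref{T3} we may assume, by Lemma \ref{L:limit}, that $h\not\equiv0$.

\subsection{Ground states: proof of Theorem \ref{T1}}
Let $\kappa\le1$, and let $u$ solve \eqref{frozen} with $M=a+bT$, where $T\ge\max\{[u]^2,T_\infty\}$. We use
\eqref{poh}, (V$_1^\kappa$), Lemma \ref{L:weight} and $\frac12-\frac1p=\frac\al N$ to get
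\[
\Theta_\la(u,T)\ge\Big(\frac14-\frac1p\Big)bT[u]^2-\frac{\kappa C_0}{2N}M[u]^2 .
\]
Since $M\le(a/T_\infty+b)T$, we can fix $\kappa=\kappa(N,\al,a,b,V_\infty,f)>0$ so that
\begin{equation}\label{pos}
\Theta_\la(u,T)\ge\frac12\Big(\frac14-\frac1p\Big)bT[u]^2 .
\end{equation}
This has two consequences.
\begin{itemize}
\item[(a)] By Lemma \ref{L:prof}, a bounded Palais--Smale sequence for $I_\la$ at a level below $c_\infty$ has a
convergent subsequence.
\item[(b)] The critical points of $I_\la$ with $I_\la(u)\le c_\infty$ are bounded in $H$, uniformly in $\la$. Indeed,
if $[u]^2\ge T_\infty$, then \eqref{pos} with $T=[u]^2$ bounds $[u]$. Then \eqref{coer} bounds $\|u\|$.
\end{itemize}
Let $\pi$ be the path of Lemma \ref{L:limit}. Choose $\la_0<1$ with $I_{\la_0}(\pi(1))<0$ and
$d_0:=\max I_{\la_0}(\pi)<c_\infty$. By Theorem \ref{T:J} and (a), there are $\la_n\to1$ and nontrivial critical
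points $u_n$ of $I_{\la_n}$ with $I_{\la_n}(u_n)\le d_0$. By (b), they form a bounded Palais--Smale sequence for
$I$. By (a) and \eqref{coer}, a subsequence converges to a nontrivial critical point of $I$ with energy at most $d_0$.

Now take a minimizing sequence for $I$ among its nontrivial critical points. It is bounded by (b), and has a
convergent subsequence by (a). The limit is nonzero by \eqref{coer} and positive by Lemma \ref{L:reg}. It is a
ground state. \qed

\subsection{Optimality: proof of Theorem \ref{T2}}\label{S:counter}
\textbf{Step 1: the nonlinearity.} Let $f_0(t)=(t^+)^{p-1}+D(t^+)^{q-1}$. Choose $t_1>0$ with
$f_0(t)\le V_\infty t/2$ on $[0,t_1]$. Take $\delta\in(0,t_1)$ and a nonzero $\phi\in C_c^\infty(\delta,t_1)$ with
$\phi\ge0$. Set $f=f_0+\mu\phi$, where $\mu>0$ is the largest number for which $G\le0$ on $[0,t_1]$. Then
(f$_1$), (f$_2$), (f$_3$), (f$_4$) hold, and $\zeta\le t_1$.

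Let $\hat f(t)=f(\min\{t,t_1\})$, and define $\hat G$ and $\hat I$ with $\hat f$ in place of $f$. Then
\[
\hat G\le0\ \text{ on }\R,\qquad\hat G(\zeta)=0,\qquad\hat G(t)\le-V_\infty t^2/4\ \text{ for }t\le\delta .
\]

\smallskip\textbf{Step 2: plateaus.} For $r\ge1$ let $\ell=r^{1-\gamma}\in[1,r]$. By the definition of $\gamma$,
\[
r^{N-1}\ell=\ell^{4\al}=r^{N-\gamma}.
\]
Let $z_r$ equal $\zeta$ on $B_r$, vanish outside $B_{r+\ell}$, and be affine in $|x|$ in between. We have
$\|\nabla z_r\|_2^2\le Cr^{N-1}/\ell$ and $\|\nabla z_r\|_1\le Cr^{N-1}$. So
$\|z_r(\cdot+y)-z_r\|_2^2\le Cr^{N-1}\min\{|y|^2/\ell,|y|\}$. As $1<2\al<2$, this gives
$[z_r]^2\le Cr^{N-1}\ell^{1-2\al}=C\ell^{2\al}$. Also $-\int\hat G(z_r)\le Cr^{N-1}\ell$. Hence there is $A_0$,
independent of $r$, such that
\begin{equation}\label{plateau}
h\ge A_0r^{-\gamma}\mathbf 1_{B_r}\quad\Longrightarrow\quad\hat I(z_r)\le-r^{N-\gamma}.
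\end{equation}

\smallskip\textbf{Step 3: the potential.} We take $V=V_\infty-h$, where
\[
h=\sum_{k\ge1}\e_k\chi_{R_k},\qquad\e_k=A_0R_k^{-\gamma},\qquad R_{k+1}\ge2^{1/\gamma}R_k ,
\]
and $R_1\ge\max\{R,1\}$ is so large that $\e_1\le V_\infty/4$. Then $\sum_{j\ge k}\e_j\le2\e_k$. The gradients of
the $\chi_{R_k}$ are supported in the disjoint annuli $R_k\le|x|\le2R_k$. So $V$ has all the stated properties,
with $A$ depending only on $A_0$ and $\chi$.

We choose the radii inductively. For all $u\in H$,
\[
\int\hat G(u)+\frac12\int\sum_{j>k}\e_j\chi_{R_j}u^2\le\e_{k+1}\int_{\{u>\delta\}}u^2\le C\e_{k+1}[u]^p .
\]
Therefore $\hat I(u)\ge\frac b4[u]^4-C_k[u]^2-C\e_{k+1}[u]^p$, where $C_k$ does not depend on the radii after $R_k$.
Choose $\rho_k>[z_{R_k}]$ with $\frac b4\rho_k^4-C_k\rho_k^2\ge1$. Then choose $R_{k+1}$ so large that
$C\e_{k+1}\rho_k^p\le1$. Thus $\hat I\ge0$ on $\{[u]=\rho_k\}$.

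\smallskip\textbf{Step 4: the solutions.} Minimize $\hat I$ on $\{u\in H:[u]\le\rho_k\}$. Minimizing sequences are
bounded, as in \eqref{coer}. The functional $\hat I$ is weakly lower semicontinuous, by Fatou's lemma and
$\hat G\le0$. So a minimizer $u_k$ exists, and $\hat I(u_k)\le-R_k^{N-\gamma}$ by \eqref{plateau}. Hence
$[u_k]<\rho_k$ and $\hat I'(u_k)=0$. For $t\ge t_1$ we have $\hat f(t)\le V_\infty t/2\le V(x)t$. Testing with
$(u_k-t_1)^+$ therefore gives $u_k\le t_1$. So $u_k$ is a critical point of $I$, it is positive by Lemma \ref{L:reg},
and $I(u_k)=\hat I(u_k)\to-\infty$. \qed

\subsection{The potential well: proof of Theorem \ref{T3}}
Let $\W$ be the connected component of $\{I<c\}$ containing $0$. It is open and path connected, and $I=c$ on
$\partial\W$. By the definition of $c$, we have $I\ge0$ on $\overline\W$.

\begin{lemma}\label{L:weak}
If $u_n\in\overline\W$ and $u_n\wto u_0$, then $I(u_0)\ge0$.
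\end{lemma}
\begin{proof}
We may assume $u_n\in\W$.

Suppose first that $\sup_nI(u_n)<c$. Let $r_n=u_n-u_0$ and $\pi_n(t)=u_0+r_n(\cdot/t)$, with $\pi_n(0)=u_0$.
If $(t_n)$ is bounded, then $\pi_n(t_n)\wto u_0$. So Lemma \ref{L:split} gives, along a subsequence and locally
uniformly in $t\ge0$,
\[
I(\pi_n(t))\to\psi(t)=I(u_0)+A_1t^{N-2\al}+A_2t^{2N-4\al}-A_3t^N,\qquad A_1,A_2\ge0,\quad A_3\in\R .
\]
Here $\psi(1)<c$, and $t^{1-N}\psi'(t)$ is nonincreasing. If $\psi'(1)<0$, then $\psi$ decreases to $-\infty$ on
$[1,\infty)$. For large $n$, $\pi_n$ would join $u_n$ to a point of negative energy inside $\{I<c\}$, which is
impossible. Hence $\psi'(1)\ge0$, and $\psi\le\psi(1)$ on $[0,1]$. For large $n$, $\pi_n$ joins $u_n$ to $u_0$
inside $\{I<c\}$. So $u_0\in\W$ and $I(u_0)\ge0$.

In the general case, suppose that $I(u_0)<0$. Choose $\delta>0$ with $I<0$ on $\{\|u-u_0\|\le\delta\}$, and set
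\[
X_n=\{u\in\overline\W:\|u-u_n\|\le\delta\},\qquad\e_n=c-\inf_{X_n}I>0 .
\]
Weak limits of points of $X_n$ have negative energy. So the first case shows that $\e_n\to0$. Apply
Lemma \ref{L:BP} on $X_n$ with $x=u_n$, $\e=\e_n$ and $r=\e_n^{1/4}$. We get $\tilde u_n\in X_n$ with
$I(\tilde u_n)<c$ and $\|\tilde u_n-u_n\|\to0$. For large $n$ these points are interior to $X_n$, so they form an
almost stable sequence by \eqref{BP}. By Lemma \ref{L:stab}, a subsequence converges strongly to $u_0$. Then
$u_0\in\overline\W$, a contradiction.
\end{proof}

We now complete the proof. Suppose that $c$ is not a critical value of $I$. Since $c<c_\infty$,
Lemmas \ref{L:prof} and \ref{L:weak} show that $\overline\W$ contains no bounded Palais--Smale sequence at level $c$.
So for each bounded set $B\subset H$ there is $\e>0$ such that
\begin{equation}\label{slope}
u\in\overline\W\cap B\ \text{ and }\ I(u)\ge c-\e\quad\Longrightarrow\quad\|I'(u)\|\ge\e .
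\end{equation}

\textbf{Step 1: $\W$ is unbounded.} Suppose that it is bounded, and take $B=\overline\W$. Recall that $I'$ is Lipschitz
on bounded sets. Choose $\delta>0$ so that $I\ge0$ and $\|I'\|\ge\e/2$ at all points within distance $2\delta$ of
$\partial\W$. For small $\tau>0$, the map $\Pi u=u-\tau\nabla I(u)$ satisfies
\[
\|\Pi u-u\|\le\delta,\qquad I(\Pi u)\le I(u)-\tfrac\tau2\|I'(u)\|^2
\qquad\text{if }\operatorname{dist}(u,\W)\le2\delta .
\]
Take $\pi\in\Gamma$ with $\max I(\pi)<c+\tau\e^2/8$. Stop it when its distance from $\W$ first equals $2\delta$; this
happens because $I(\pi(1))<0$. Its image under $\Pi$ is a path in $\{I<c\}$ from $0$ to a point outside $\W$.
This is absurd.

\smallskip\textbf{Step 2: proof of (i).} Take $x_n\in\W$ with $\|x_n\|\to\infty$. Apply Lemma \ref{L:BP} on
$\overline\W$ with $\e=c$ and $r=r_n=\|x_n\|/4$. We get $u_n\in\W$ with $2r_n\le\|u_n\|\le6r_n$. By \eqref{BP},
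this sequence is almost stable and $\|I'(u_n)\|\,\|u_n\|\le12c$. If $g(\zeta)\ne0$, this contradicts
Proposition \ref{P:bound}.

\smallskip\textbf{Step 3: proof of (ii).} We use Struwe's monotonicity idea \cite{St}. Write $I^b$ and $c(b)$ to
show the dependence on $b$. The function $c(\cdot)$ is nondecreasing, hence differentiable almost everywhere.
It suffices to show that its left derivative at our value of $b$ is infinite.

Fix $R>0$. The set $B=\{u\in\W:[u]\le R+2\}$ is bounded by \eqref{coer}. Let $\xi(t)=\min\{1,(R+2-t)^+\}$ and
$\Pi u=u-\tau\xi([u])\nabla I(u)$. For small $\tau>0$ and all $u\in\W$,
\[
\|\Pi u-u\|\le1,\qquad I(\Pi u)\le I(u)-\tfrac\tau2\xi([u])\|I'(u)\|^2 .
\]
By \eqref{slope}, there is $\e'>0$ such that $I(\Pi u)\le c-\e'$ if $[u]\le R+1$. If $[u]>R+1$, then
$[\Pi u]\ge R$ and $I(\Pi u)<c$.

Let $0<b'<b$. By Step 1 and \eqref{coer}, there is a path in $\W$ from $0$ to a point $e$ with $[e]>R+2$ and
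$(b-b')[e]^4>4c$. Since $I^{b'}(u)=I^b(u)-\frac{b-b'}4[u]^4$, its image under $\Pi$ is admissible for $c(b')$. Thus
\[
c(b')\le c(b)-\min\big\{\e',\tfrac14(b-b')R^4\big\}.
\]
It follows that $\liminf_{b'\uparrow b}\frac{c(b)-c(b')}{b-b'}\ge R^4/4$, and $R$ is arbitrary.

Hence $c$ is a critical value in the cases stated in Theorem \ref{T3}. As $c>0$, the critical point is nontrivial,
and it is positive by Lemma \ref{L:reg}. \qed

\begin{thebibliography}{99}

\bibitem{BaL} A. Bahri, P.-L. Lions, \emph{Solutions of superlinear elliptic equations and their Morse indices},
Comm. Pure Appl. Math. \textbf{45} (1992), 1205--1215.

\bibitem{BeL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations. I. Existence of a ground state},
Arch. Ration. Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{BJ} K. Bogdan, T. Jakubowski, \emph{Estimates of heat kernel of fractional Laplacian perturbed by gradient
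operators}, Comm. Math. Phys. \textbf{271} (2007), 179--198.

\bibitem{BCJS} J. Borthwick, X. Chang, L. Jeanjean, N. Soave, \emph{Bounded Palais--Smale sequences with Morse type
information for some constrained functionals}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{BP} J. M. Borwein, D. Preiss, \emph{A smooth variational principle with applications to subdifferentiability
and to differentiability of convex functions}, Trans. Amer. Math. Soc. \textbf{303} (1987), 517--527.

\bibitem{BrL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of
functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CT} S. Chen, X. Tang, \emph{Berestycki--Lions conditions on ground state solutions for Kirchhoff-type problems
with variable potentials}, arXiv:1901.03187.

\bibitem{CSV} E. Cinti, J. Serra, E. Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable
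nonlocal minimal surfaces}, J. Differential Geom. \textbf{112} (2019), 447--504.

\bibitem{CLSW} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern, P. R. Wolenski, Nonsmooth Analysis and Control Theory,
Graduate Texts in Mathematics \textbf{178}, Springer, New York, 1998.

\bibitem{FV} A. Fiscella, E. Valdinoci, \emph{A critical Kirchhoff type problem involving a nonlocal operator},
Nonlinear Anal. \textbf{94} (2014), 156--170.

\bibitem{FLS} R. Frank, E. Lenzmann, L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian},
Comm. Pure Appl. Math. \textbf{69} (2016), 1671--1726.

\bibitem{HLW} Y. Huang, Z. Liu, Y. Wu, \emph{Positive solutions to an elliptic equation in $\R^N$ of the Kirchhoff type},
arXiv:1603.07428.

\bibitem{J} L. Jeanjean, \emph{On the existence of bounded Palais--Smale sequences and application to a
Landesman--Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 787--809.

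\bibitem{JT} L. Jeanjean, K. Tanaka, \emph{A positive solution for a nonlinear Schr\"odinger equation on $\R^N$},
Indiana Univ. Math. J. \textbf{54} (2005), 443--464.

\bibitem{LY} G. Li, H. Ye, \emph{Existence of positive ground state solutions for the nonlinear Kirchhoff type equations
in $\R^3$}, J. Differential Equations \textbf{257} (2014), 566--600.

\bibitem{LWWW} Y. Liu, K. Wang, J. Wei, K. Wu, \emph{On Dancer's conjecture for stable solutions with sign-changing
nonlinearity}, Proc. Amer. Math. Soc. \textbf{152} (2024).

\bibitem{LLZ} Z. Liu, H. Luo, J. Zhang, \emph{Existence and multiplicity of bound state solutions to a Kirchhoff type
equation with a general nonlinearity}, arXiv:2102.13422.

\bibitem{LSZ} Z. Liu, M. Squassina, J. Zhang, \emph{Ground states for fractional Kirchhoff equations with critical
nonlinearity in low dimension}, arXiv:1612.07914.

\bibitem{PS} L. E. Payne, D. H. Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic equations},
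Israel J. Math. \textbf{22} (1975), 273--303.

\bibitem{Se} S. Secchi, \emph{Ground state solutions for nonlinear fractional Schr\"odinger equations in $\R^N$},
J. Math. Phys. \textbf{54} (2013), 031501.

\bibitem{SV} R. Servadei, E. Valdinoci, \emph{The Brezis--Nirenberg result for the fractional Laplacian},
Trans. Amer. Math. Soc. \textbf{367} (2015), 67--102.

\bibitem{SZ} P. Sternberg, K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains},
Arch. Ration. Mech. Anal. \textbf{141} (1998), 375--400.

\bibitem{St} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries},
Acta Math. \textbf{160} (1988), 19--64.

\end{thebibliography}
\end{document}
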